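\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Greedy versus optimal vector quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare greedy and optimal $L^r$-quantization on $\R^d$, assuming only a finite $r$-th moment. Greedy sequences inherit every polynomial rate of the optimal quantizers. In particular, they satisfy Pierce's lemma with the optimal constant up to a factor which tends to $1$ as $d\to\infty$. We then determine how many greedy points are needed to do at least as well as the best $n$-point grid, uniformly over distributions and norms. The answer has order $n$ if $r\le1$ or $d=1$, and order $n^2$ if $r>1$ and $d\ge3$. A conjecture of Luschgy and Pag\`es, that greedy and optimal errors decay at the same rate, is shown to hold whenever the optimal errors satisfy a doubling condition. It fails in general, even for the quadratic Euclidean error and even if a constant factor more points is allowed.
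\end{abstract}

\section{Introduction}

Fix $d\ge1$, $r\in(0,+\infty)$, a norm $\|\cdot\|$ on $\R^d$ and a probability distribution $P$ with $\int\|x\|^rdP(x)<+\infty$. A \emph{grid} is a finite non-empty set $A\subset\R^d$. Its quantization error, and the optimal error at level $n$, are
\[
e_r(A,P)=\Big(\int d_A(x)^r\,dP(x)\Big)^{1/r},\qquad e_{r,n}(P)=\inf_{|A|\le n}e_r(A,P),
\]
where $d_A(x)=\min_{a\in A}\|x-a\|$. The two basic estimates of the optimal error are the following (see \cite{GL,GLP,LP08}).

\begin{thm}\label{classical}
Assume $\int\|x\|^{r+\delta}dP(x)<+\infty$ for some $\delta>0$.

\noindent$(a)$ {\rm(Zador)} If $h$ is the density of the absolutely continuous part of $P$, then
\[
\lim_n n^{1/d}e_{r,n}(P)=\widetilde J_{r,d}\,\|h\|_{d/(d+r)}^{1/r},
\]
where $\widetilde J_{r,d}\in(0,+\infty)$ does not depend on $P$.

\noindent$(b)$ {\rm(Pierce)} There is a constant $\kappa_{d,r,\delta}$, independent of $P$, such that $e_{r,n}(P)\le\kappa_{d,r,\delta}\,\sigma_{r+\delta}(P)\,n^{-1/d}$ for all $n\ge1$, where $\sigma_s(P)=e_{s,1}(P)$.
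\end{thm}

Optimal grids at different levels need not be nested. Greedy quantization produces nested grids by adding one point at a time. A sequence $(a_n)_{n\ge1}$ is \emph{greedy} if, with $a^{(0)}=\varnothing$ and $a^{(n)}=\{a_1,\dots,a_n\}$,
\[
a_{n+1}\in\operatorname*{argmin}_{y\in\R^d}\,e_r\big(a^{(n)}\cup\{y\},P\big),\qquad n\ge0 .
\]
Such sequences always exist \cite{LP15}. They need not be unique, and all our statements concern every one of them.

The rate $n^{-1/d}$ for greedy sequences was obtained in \cite{BBSS} for $r=1$ and a class of compactly supported densities, and in \cite{LP15} under an integrability condition on a maximal function. El Nmeir, Luschgy and Pag\`es \cite{ELP} introduced a method based on auxiliary measures (see also \cite{EN}). Their main theorem is a Pierce lemma for greedy sequences. It also gives the rate $n^{-1/d}$ when $\int\|x\|^r(\log^+\|x\|)^{r/d+\delta}dP<+\infty$. They further prove a bound in terms of $\|h\|_{d/(d+r)}$ for almost radially non-increasing densities. All these are sufficient conditions for one particular rate, which is in general not the right one when $P$ is singular. Luschgy and Pag\`es conjectured that, for singular distributions too, greedy and optimal errors decay at the same rate \cite[remarks following Theorem~3.1]{LP15}.

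The same algorithm has been studied for clustering. There, the classical analysis of greedy methods for submodular functions \cite{NWF} gives, for integers $t\ge1$,
\begin{equation}\label{known}
e_r(a^{(1+nt)},P)^r\le e_{r,n}(P)^r+e^{-t}\,e_{r,1}(P)^r ;
\end{equation}
see Boutsidis, Liberty and Sviridenko \cite{BLS} and Hsu and Telgarsky \cite{HT}. Because of the last term, the number of points that \eqref{known} requires to approach $e_{r,n}(P)$ depends on $P$.

In this paper, the greedy error is bounded directly by the optimal one. We first deduce from the recursion behind \eqref{known} that, for $r\le d$,
\[
\sup_n n^{1/d}e_r(a^{(n)},P)\le(2e)^{1/d}\,\sup_n n^{1/d}e_{r,n}(P),
\]
with a similar bound for every $r$ and every polynomial rate. This replaces the hypotheses of \cite{LP15,ELP} by a necessary and sufficient condition. It also proves the conjecture whenever $e_{r,2n}(P)\ge c\,e_{r,n}(P)$ for some $c>0$ and all $n$.

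Our main results concern arbitrary distributions. Some increase in the number of points must then be allowed: if $P$ has two atoms and $r>1$, then $e_r(a^{(2)},P)>0=e_{r,2}(P)$. Let $\mathcal N_{d,r}(n)$ be the least $N$ such that
\[
e_r(a^{(N)},P)\le e_{r,n}(P)
\]
for every norm on $\R^d$, every $P$ and every greedy sequence. It is not obvious that this number is finite. We prove that, with $C=C(d,r)$,
\begin{equation}\label{summary}
\begin{aligned}
n\le{}&\mathcal N_{d,r}(n)\le Cn&&\text{if } r\le1\text{ or }d=1,\\
\lfloor n/4\rfloor^2\le{}&\mathcal N_{d,r}(n)\le 8n^2+Cn&&\text{if } r>1\text{ and }d\ge3 .
\end{aligned}
\end{equation}
The quadratic upper bound also holds for $d=2$, where we do not know the exact order when $r>1$. In all cases, the factor $e^{-t}$ in \eqref{known} improves to $\exp(-e^t)$ if $Cnt$ points are used. Finally, for $r>1$ and the Euclidean norm in dimension $d\ge6$, we construct a single distribution for which $e_r(a^{(Kn)},P)/e_{r,n}(P)$ is unbounded for every integer $K$. This disproves the conjecture in its full generality.

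Section~\ref{s:rate} treats regular rates and the bounds of Pierce and Zador type. The upper bounds in \eqref{summary} are proved in Section~\ref{s:upper}, and the counterexamples are built in Section~\ref{s:lower}. Section~\ref{s:further} lists the cases left open.

\section{Rate optimality: comparison with optimal quantizers}\label{s:rate}

Throughout, balls $B(x,t)$ are closed. For a grid $A$, we set $G(A)=e_r(A,P)^r$ and define the \emph{gain} of a point $y$ and the maximal gain by
\[
g_A(y)=G(A)-G(A\cup\{y\})=\int\big(d_A(x)^r-\|x-y\|^r\big)_+dP(x),\qquad \Delta(A)=\sup_y g_A(y).
\]
We say that $y$ \emph{captures} $x$ if $\|x-y\|<d_A(x)$. We write
\[
V_n=e_{r,n}(P)^r,\qquad D_n=G(a^{(n)}),\qquad \Delta_n=\Delta(a^{(n)})=D_n-D_{n+1}.
\]
Note that $D_1=V_1$. Gains decrease when $A$ grows, so $(\Delta_n)$ is non-increasing. The next proposition is the standard inequality of \cite{NWF,BLS,HT}.

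\begin{prop}\label{super}
For all grids $A$ and $\Gamma$, one has $G(A)\le G(\Gamma)+|\Gamma|\,\Delta(A)$. Consequently,
\begin{equation}\label{rec}
D_{n+1}\le\Big(1-\frac1k\Big)D_n+\frac1kV_k\qquad\text{for all } n,k\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Integrate $d_A(x)^r-d_\Gamma(x)^r\le\sum_{\gamma\in\Gamma}(d_A(x)^r-\|x-\gamma\|^r)_+$. For \eqref{rec}, take $A=a^{(n)}$ and the infimum over $|\Gamma|\le k$.
\end{proof}

\begin{thm}\label{transfer}
$(a)$ For every $\alpha>0$ and $n\ge1$,
\[
n^\alpha D_n\le(1+\alpha)\lceil1+\alpha\rceil^\alpha\max_{k\le n}k^\alpha V_k .
\]
$(b)$ If $\phi$ is a positive sequence, regularly varying with index $-\alpha\le0$, then
\[
\limsup_n\frac{D_n}{\phi(n)}\le(1+\alpha)^{1+\alpha}\limsup_n\frac{V_n}{\phi(n)} .
\]
\end{thm}

\begin{proof}
$(a)$ Let $Q=\max_{k\le n}k^\alpha V_k$ and $m=\lceil1+\alpha\rceil$. We show by induction that $D_{1+m(k-1)}\le(1+\alpha)Qk^{-\alpha}$ for $k\le n$. This is clear for $k=1$. For $k\ge2$, put $q=1-1/k$ and apply \eqref{rec} $m$ times:
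\[
D_{1+m(k-1)}\le Qk^{-\alpha}\Big[1+q^m\big((1+\alpha)q^{-\alpha}-1\big)\Big]\le Qk^{-\alpha}\big[1+(1+\alpha)q-q^{1+\alpha}\big].
\]
The last bracket increases with $q\in[0,1]$, so it is at most $1+\alpha$. Now take $k=\lceil n/m\rceil$, for which $1+m(k-1)\le n$.

$(b)$ Let $\ell=\limsup V_n/\phi(n)$, which we may assume finite. By Karamata's representation, we may replace $\phi$ by an equivalent sequence satisfying $\phi(n)/\phi(n+1)=1+\alpha/n+o(1/n)$. Put $u_n=D_n/\phi(n)$ and use \eqref{rec} with $k=\lceil n/(1+\alpha)\rceil$. Since $\phi(k)/\phi(n+1)\to(1+\alpha)^\alpha$,
\[
u_{n+1}\le\Big(1-\frac{1+o(1)}n\Big)u_n+\frac{(1+\alpha)^{1+\alpha}\ell+o(1)}n .
\]
If $b>(1+\alpha)^{1+\alpha}\ell$, then $(u_{n+1}-b)_+\le(1-\frac1{2n})(u_n-b)_+$ for large $n$. Hence $\limsup u_n\le b$.
\end{proof}

\begin{cor}\label{pierce}
$(a)$ With $K_{d,r}=(1+r/d)^{1/r}\lceil1+r/d\rceil^{1/d}$,
\[
\sup_n n^{1/d}e_{r,n}(P)\le\sup_n n^{1/d}e_r(a^{(n)},P)\le K_{d,r}\sup_n n^{1/d}e_{r,n}(P).
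\]
In particular, Theorem~\ref{classical}$(b)$ holds for greedy sequences with the constant $K_{d,r}\kappa_{d,r,\delta}$. If $r\le d$, then $K_{d,r}\le(2e)^{1/d}$.

\noindent$(b)$ Under the assumption of Theorem~\ref{classical},
\[
\limsup_n n^{1/d}e_r(a^{(n)},P)\le\Big(1+\frac rd\Big)^{\frac1r+\frac1d}\widetilde J_{r,d}\,\|h\|_{d/(d+r)}^{1/r}.
\]
$(c)$ If $e_{r,2n}(P)\ge c\,e_{r,n}(P)$ for some $c>0$ and all $n$, then $e_r(a^{(n)},P)\le C(c,r)\,e_{r,n}(P)$ for all $n$.
\end{cor}

\begin{proof}
For $(a)$ and $(b)$, take $\alpha=r/d$ in Theorem~\ref{transfer}. For $(c)$, choose $\alpha>0$ with $2^{-\alpha}\le c^r$. Then $k^\alpha V_k\le2^\alpha n^\alpha V_n$ for $k\le n$, and Theorem~\ref{transfer}$(a)$ applies.
\end{proof}

\begin{rmq}\rm
$(a)$ The condition $\sup_n n^{1/d}e_{r,n}(P)<+\infty$ is strictly weaker than the logarithmic moment condition of \cite{ELP}. Indeed, give a mass proportional to $2^{-kr}k^{-1-r/d}$ to the point $2^kv$, for $k\ge1$ and a unit vector $v$. The grid $\{0,2v,\dots,2^{n-1}v\}$ shows that $V_n=O(n^{-r/d})$, whereas $\int\|x\|^r(\log^+\|x\|)^{r/d}dP=+\infty$.

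$(b)$ Corollary~\ref{pierce}$(b)$ needs no assumption on the shape of $h$, and it gives $o(n^{-1/d})$ for singular $P$. Corollary~\ref{pierce}$(c)$ covers every $P$ with $e_{r,n}(P)\asymp n^{-1/s}$ for some $s>0$.

$(c)$ Theorem~\ref{transfer} holds in any metric space in which the greedy sequence exists. If $(V_n)$ is slowly varying, as happens in functional quantization, it gives $D_n\sim V_n$.
\end{rmq}

\section{Arbitrary distributions: universal bounds}\label{s:upper}

In this section, $c$ and $C$ denote positive constants which depend only on $d$ and $r$ and may change from line to line. By a volume comparison, a ball of radius $R$ contains at most $(1+2R/t)^d$ points at mutual distances at least $t$. It is therefore covered by that many balls of radius $t$. We also use
\begin{equation}\label{elem}
v^r-u^r\le\max(1,r)\,v^{r-1}(v-u),\qquad 0\le u<v .
\end{equation}
We start with a variant of the micro-macro inequality of \cite{GLP,LP15,ELP}.

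\begin{lem}\label{mass}
Let $\theta\in(0,1]$. There is $C_\theta=C(\theta,d,r)$ such that, for every grid $A$, $z\in\R^d$, $R>0$ and $\beta\in\{0,r-1\}$,
\begin{gather}
P\big(\{x:\|x-z\|\le R,\ d_A(x)\ge\theta R\}\big)\le C_\theta\,\Delta(A)R^{-r},\label{m1}\\
\int_{\{\|x-z\|\ge R,\ d_A(x)\ge\theta\|x-z\|\}}\|x-z\|^\beta\,dP(x)\le C_\theta\,\Delta(A)R^{\beta-r}.\label{m2}
\end{gather}
\end{lem}

\begin{proof}
For every $y$, one has $\Delta(A)\ge g_A(y)\ge(1-2^{-r})(\theta R)^rP\big(B(y,\theta R/2)\cap\{d_A\ge\theta R\}\big)$. Covering $B(z,R)$ by balls of radius $\theta R/2$ gives \eqref{m1}. For \eqref{m2}, apply \eqref{m1} with $\theta/2$ on each shell $2^iR\le\|x-z\|<2^{i+1}R$, and sum, using $\beta<r$.
\end{proof}

The key step is to count the greedy points whose gain is much larger than any gain available over a reference grid $\Gamma$. Most of them fall into chains, each of which approaches one isolated cluster of $\Gamma$. A chain can only continue if distant mass pulls the greedy point away from its cluster.

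\begin{prop}\label{key}
There is $\Lambda=\Lambda(d,r)\ge1$ with the following property. Let $\Gamma$ be a grid with $k$ points and let $\mu>0$ satisfy $\Delta(\Gamma)\le\mu$. Then $J=\{j\ge1:\Delta_j>\Lambda\mu\}$ is the union of at most $Ck$ exceptional indices and of at most $2k$ sets, called chains. Each chain has
\begin{enumerate}
\item[(i)] only one element if $r\le1$;
\item[(ii)] at most three elements if $d=1$;
\item[(iii)] at most $k$ elements in all cases;
\item[(iv)] at most $Ct$ elements $j$ with $\Delta_j\le\exp(e^t)\mu$, for every $t\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $d_j$ and $g_j$ for $d_{a^{(j)}}$ and $g_{a^{(j)}}$. For $j\in J$, let $\rho_j=d_j(a_{j+1})>0$. We use two large parameters $\Lambda$ and $M\ge16$, which will depend only on $d$ and $r$. Until they are fixed, the constants $c,C$ do not depend on them.

\smallskip
\noindent\textbf{Step 1: Localization.} We claim that there is $K=K(d,r)\ge1$ such that, for $\Lambda$ large and each $j\in J$, some point $z_j$ satisfies
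\begin{equation}\label{loc}
\|z_j-a_{j+1}\|\le K\rho_j,\quad d_j(z_j)\ge\frac{\rho_j}2,\quad d_\Gamma(z_j)<\frac{\rho_j}{16},\quad P\Big(B\big(z_j,\tfrac{\rho_j}8\big)\Big)\ge c\,\Delta_j\rho_j^{-r}.
\end{equation}
Put $y=a_{j+1}$, $\rho=\rho_j$ and $U=\{x:\|x-y\|<d_j(x)\}$. On $U$, one has $\rho/2\le d_j(x)\le\|x-y\|+\rho$. By \eqref{elem} and \eqref{m2}, the set $U\setminus B(y,K\rho)$ contributes at most
\[
C\rho\int_{U\setminus B(y,K\rho)}\|x-y\|^{r-1}dP(x)\le C\Delta_j/K
\]
to $g_j(y)=\Delta_j$. Fix $K$ so that this is at most $\Delta_j/2$. On $B(y,K\rho)$, the integrand defining $g_j(y)$ is at most $(K+1)^r\rho^r$. Hence $P(U\cap B(y,K\rho))\ge c\Delta_j\rho^{-r}$.

By \eqref{m1}, the part of $B(y,K\rho)$ where $d_\Gamma\ge\rho/16$ has mass at most $C\mu\rho^{-r}$. For $\Lambda$ large, the set $Z=U\cap B(y,K\rho)\cap\{d_\Gamma<\rho/16\}$ therefore has mass at least $c\Delta_j\rho^{-r}$. Some ball of radius $\rho/16$ carries a fixed fraction of this mass. Take for $z_j$ any point of $Z$ in that ball.

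\smallskip
\noindent\textbf{Step 2: Exceptional indices and chains.} Let $S_j=\Gamma\cap B(z_j,M\rho_j)$, which is not empty. Call $j\in J$ exceptional if $\operatorname{diam}S_j>\rho_j/M$.

Enumerate $\Gamma$ as $\gamma^1,\dots,\gamma^k$ by farthest-point traversal \cite{Gon}: each $\gamma^i$ is a point of $\Gamma$ farthest from its predecessors, at distance $\sigma_i$ from them, and $\sigma_1=+\infty$. For any $\sigma>0$, the points with $\sigma_i>\sigma$ form an initial segment, and every point of $\Gamma$ is within $\sigma$ of this segment. If $j$ is exceptional and $\sigma=\rho_j/(3M)$, two distinct points of the segment lie in $B(z_j,(M+1)\rho_j)$. The later one, $\gamma^i$, satisfies
\[
\frac{\rho_j}{3M}<\sigma_i\le2(M+1)\rho_j,\qquad\|a_{j+1}-\gamma^i\|\le3M(K+M+1)\sigma_i .
\]
The points $a_{j+1}$ associated with a given $i$ are thus at mutual distances at least $\sigma_i/(2M+2)$, inside a ball of radius $3M(K+M+1)\sigma_i$. So there are at most $C(M,d,r)\,k$ exceptional indices.

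If $j$ is not exceptional, then $S_j\subset B(z_j,\rho_j/8)$. If two such sets $S_i$ and $S_j$ meet and $\rho_i\le\rho_j$, then $S_i\subset B(z_j,\rho_j/8+\rho_i/M)$, so $S_i\subset S_j$. A family of non-empty subsets of $\Gamma$, any two of which are nested or disjoint, has fewer than $2k$ members. A \emph{chain} is the set of all non-exceptional $j\in J$ for which $S_j$ equals a given set $S$.

\smallskip
\noindent\textbf{Step 3: The mass of a cluster.} Fix a chain, its set $S$ and a point $\gamma\in S$. Let $L\in(0,+\infty]$ be the distance from $\gamma$ to $\Gamma\setminus S$, and let $W=P(B(\gamma,L/2))$. By \eqref{loc}, each $j$ in the chain satisfies
\begin{equation}\label{ch1}
d_j(\gamma)\ge\tfrac38\rho_j,\qquad\|a_{j+1}-\gamma\|\le(K+1)\rho_j,\qquad L\ge\tfrac12M\rho_j,\qquad\Lambda\mu<\Delta_j\le CW\rho_j^r .
\end{equation}
Since $S\subset B(\gamma,\rho_j/16)$, we also have
\begin{equation}\label{ch2}
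d_\Gamma(x)\ge\tfrac12\|x-\gamma\|\qquad\text{whenever}\quad\rho_j/8\le\|x-\gamma\|\le L/2 .
\end{equation}
By \eqref{m2} with $\beta=0$, this annulus has mass at most $C\mu\rho_j^{-r}\le CW/\Lambda$. Hence, for $\Lambda$ large,
\begin{equation}\label{ch3}
P\big(B(\gamma,\rho_j/8)\big)\ge W/2,\qquad\text{and so}\qquad\Delta_j\ge g_j(\gamma)\ge cW\rho_j^r .
\end{equation}

\smallskip
\noindent\textbf{Step 4: An exchange argument.} Let $j<j'$ belong to the chain. Put $y=a_{j+1}$, $s=\|y-\gamma\|$ and $\tau=d_{j+1}(\gamma)=\min(s,d_j(\gamma))$. By \eqref{ch1},
\[
s\ge\tau\ge d_{j'}(\gamma)\ge\tfrac38\rho_{j'}\qquad\text{and}\qquad\tau\ge cs .
\]
Applying \eqref{ch3} to $j'$ shows that $B(\gamma,\tau/3)$ has mass at least $W/2$. Thus $g_{j+1}(\gamma)\ge cWs^r$. On the other hand, the greedy rule preferred $y$ to $\gamma$, so by \eqref{elem}
\[
g_{j+1}(\gamma)\le G\big(a^{(j)}\cup\{\gamma\}\big)-G\big(a^{(j)}\cup\{\gamma,y\}\big)\le Cs\int_{U'}\|x-\gamma\|^{r-1}dP(x),
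\]
where $U'=\{x:\|x-y\|<\min(d_j(x),\|x-\gamma\|)\}$. The last integral is therefore at least $cWs^{r-1}$.

On $U'$, one has $\|x-\gamma\|>s/2>\rho_{j'}/8$. By \eqref{m2} and \eqref{ch1}, the part of $U'$ where $d_\Gamma(x)\ge\|x-\gamma\|/8$ contributes at most $C\mu/s\le CWs^{r-1}/\Lambda$ to the integral. By \eqref{ch2}, the rest of $U'$ lies outside $B(\gamma,L/2)$. Within this rest, the part where $d_{j'}(x)\ge\|x-\gamma\|/8$ contributes at most
\[
C\Delta_{j'}/L\le CWs^r/L\le CWs^{r-1}/M .
\]
So, for $\Lambda$ and $M$ large,
\begin{equation}\label{pull}
\int_{U^*}\|x-\gamma\|^{r-1}dP(x)\ge cWs^{r-1},
\end{equation}
where $U^*$ is the set of $x\in U'$ such that $R=\|x-\gamma\|$ satisfies
\[
R>L/2,\qquad d_\Gamma(x)<R/8,\qquad d_{j'}(x)<R/8 .
\]
In particular, $U^*\ne\varnothing$ and $L<+\infty$. For $M$ large we have $s\le L/16$, so that on $U^*$
\begin{equation}\label{far}
d_j(x)>d_{j+1}(x)=\|x-y\|\ge\tfrac78R .
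\end{equation}
By \eqref{m2} and \eqref{ch1}, the left side of \eqref{pull} is then at most $C\Delta_j/L\le CW\rho_j^r/L$. We conclude that
\begin{equation}\label{contract}
(s/\rho_j)^{r-1}\le C\rho_j/L\le C/M .
\end{equation}

\smallskip
\noindent\textbf{Step 5: Length of a chain.} If $r\le1$, then $(s/\rho_j)^{r-1}\ge(K+1)^{r-1}$, which contradicts \eqref{contract} for $M$ large. This proves (i), and with it (ii)--(iv) for $r\le1$. From now on $r>1$, and $M$ is so large that \eqref{contract} gives $s\le\rho_j/8$.

(ii) Let $d=1$. Suppose that $j_1<j_2$ both have a successor in the chain, and that $y_1=a_{j_1+1}$ and $y_2=a_{j_2+1}$ lie on the same side of $\gamma$. Then
\[
\|y_2-\gamma\|\le\rho_{j_2}/8<d_{j_2}(\gamma)\le\|y_1-\gamma\|<L/2 .
\]
A point $x$ of the set $U^*$ associated with $j_2$ lies on that same side, at distance more than $L/2$ from $\gamma$. So $y_1$ lies between $y_2$ and $x$, and $y_2$ cannot capture $x$. This contradiction shows that at most two elements of the chain have a successor.

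(iii) Let $j<j'$ be consecutive in the chain. Choose $x\in U^*$, and $\gamma'\in\Gamma$ with $\|x-\gamma'\|<R/8$. Then $\frac78R<\|\gamma'-\gamma\|<\frac98R$ and, by \eqref{far},
\[
d_{j+1}(\gamma')>\tfrac34R>\tfrac12\|\gamma'-\gamma\|>\tfrac14R>d_{j'}(\gamma').
\]
The non-increasing sequence $i\mapsto d_i(\gamma')$ crosses the level $\frac12\|\gamma'-\gamma\|$ only once. Different consecutive pairs therefore give different points $\gamma'\in\Gamma\setminus\{\gamma\}$, and there are at most $k-1$ such pairs.

(iv) Fix $\kappa\in(1,r/(r-1))$. Since $\rho_{j'}\le\frac83s$, inequality \eqref{contract} gives, for $M$ large,
\[
\rho_{j'}/L\le C(\rho_j/L)^{r/(r-1)}\le(\rho_j/L)^\kappa .
\]
As $\rho_j/L\le1/2$, any elements $j_1<\dots<j_m$ of the chain satisfy $\rho_{j_m}/\rho_{j_1}\le2^{1-\kappa^{m-1}}$. By \eqref{ch1} and \eqref{ch3}, $\Delta_{j_1}/\Delta_{j_m}\ge c\,2^{r\kappa^{m-1}}$. If all these gains lie in $(\mu,\exp(e^t)\mu]$, then $m\le Ct$.
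\end{proof}

\begin{thm}\label{main}
There is $C=C(d,r)$ such that the following holds for every norm on $\R^d$, every $P$ with a finite $r$-th moment, every greedy sequence and every $n\ge1$.

\noindent$(a)$ If $r\le1$ or $d=1$, then $e_r(a^{(N)},P)\le e_{r,n}(P)$ for all $N\ge Cn$.

\noindent$(b)$ In all cases, $e_r(a^{(N)},P)\le e_{r,n}(P)$ for all $N\ge8n^2+Cn$.

\noindent$(c)$ In all cases, for $t\ge1$ and $N\ge Cnt$,
\[
e_r(a^{(N)},P)^r\le e_{r,n}(P)^r+\exp(-e^t)\,e_{r,1}(P)^r .
\]
\end{thm}

\begin{proof}
Assume $D_N>V_n$; we bound $N$. Choose a grid $\Gamma_0$ with $|\Gamma_0|\le n$ and $G(\Gamma_0)<D_N$. By Proposition~\ref{super}, $\lambda:=\Delta_N\ge(D_N-V_n)/n>0$.

Add points to $\Gamma_0$, one at a time, as long as some point has a gain larger than $2\lambda$. If $\Gamma$ is the grid obtained after $m$ additions, Proposition~\ref{super} gives
\[
D_N\le G(\Gamma)+(n+m)\lambda\le G(\Gamma_0)+(n-m)\lambda ,
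\]
so $m<n$. The process thus ends with a grid $\Gamma$ of size $k<2n$ such that $\Delta(\Gamma)\le\mu:=2\lambda$. We apply Proposition~\ref{key} to this grid.

The indices $j<N$ outside $J$, if there are any, form an interval $\{j_0,\dots,N-1\}$, and
\[
(N-j_0)\lambda\le D_{j_0}-D_N\le D_{j_0}-G(\Gamma_0)\le n\Delta_{j_0}\le2\Lambda n\lambda .
\]
Hence $N\le Cn+4n\ell$, where $\ell$ is the maximal length of a chain. Parts $(a)$ and $(b)$ follow from (i)--(iii).

If the inequality in $(c)$ fails, then $\lambda>\exp(-e^t)V_1/n$. For $j\ge n$ we have $\Delta_j\le D_1/j\le V_1/n\le\exp(e^t)\mu$. By (iv), each chain contains at most $Ct$ indices $j\ge n$, so $N\le Cnt$. Enlarging $C$ completes the proof.
\end{proof}

\section{Lower bounds and counterexamples}\label{s:lower}

Since $e_{r,n}(P)=0$ when $P$ has $n$ atoms and no other mass, $\mathcal N_{d,r}(n)\ge n$. For $r>1$, greedy sequences can take much longer to exhaust such a distribution.

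\begin{thm}\label{lower}
Let $r>1$.

\noindent$(a)$ For $d\ge3$ and $m\ge1$, there are a norm on $\R^d$ and a distribution $P$ supported by at most $4m$ points such that every greedy sequence satisfies $e_r(a^{(m^2)},P)>0$.

\noindent$(b)$ Let $p\ge2$ be an integer, let $d\ge2p+2$, and let the norm be Euclidean. For every integer $K\ge2$, there is a distribution $P$ supported by at most $(2p+2)K^p$ points such that every greedy sequence satisfies $e_r(a^{(K^{2p-1})},P)>0$.

\noindent$(c)$ In the setting of $(b)$, there are $c>0$ and a purely atomic distribution $P$ with a finite $r$-th moment such that every greedy sequence satisfies
\[
\limsup_n\frac{e_r\big(a^{(\lceil cn^{2-1/p}\rceil)},P\big)}{e_{r,n}(P)}=+\infty .
\]
\end{thm}

The examples contain $m$ atoms $\gamma_1,\dots,\gamma_m$, which the greedy sequence visits in $T$ successive rounds. In each round, a few very light and distant atoms pull all $m$ new points slightly off the $\gamma_i$. The light atoms are then dealt with, and still lighter ones take over in the next round. Multiplying a measure by a constant does not change its greedy sequences, so we work with finite measures.

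\subsection{A general scheme}

Write points of $\R^d$ as $(v,\ell,h)\in\R^{d-2}\times\R\times\R$, and let $\mathbf e_\ell,\mathbf e_h$ be the last two basis vectors. Let $\ve\in(0,1/100)$ be a small constant depending only on $r$. Let $L>0$ and $L_q=10^{T-q}L$ for $1\le q\le T$. We consider the following data:
\begin{itemize}
\item a set $\Gamma=\{\gamma_1,\dots,\gamma_m\}\subset\{\ell=h=0\}$;
\item a norm which depends continuously on a parameter $\eta\in[0,\eta^*]^T$, for some $\eta^*>0$;
\item for $1\le q\le T$, a finite set $X_q=X_q^+\cup X_q^-$ with subsets $X_{q,1},\dots,X_{q,m}$. Its points move continuously with $\eta_q$, and they lie in $\{h=0\}$ when $\eta_q=0$.
\end{itemize}
We assume that, for every $\eta$,
\begin{enumerate}
\item[(H0)] $\|\mathbf e_\ell\|=1$, $\|(v,\ell,h)\|\ge|\ell|$ and $\|(v,\ell,h)\|^2=\|(v,\ell,0)\|^2+h^2$. Moreover $\Gamma\subset B(0,\ve L)$, $X_q^\pm\subset B(\pm L_q\mathbf e_\ell,\ve L_q)$ and $|X_q^+|=|X_q^-|\ge1$.
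\end{enumerate}
We also assume the following for each $q$, whenever $\eta_{q+1}=\dots=\eta_T=0$.
\begin{enumerate}
\item[(H1)] If $\eta_q=0$, then $X_{q,i}=\{x\in X_q:\|x-\gamma_i\|=d_\Gamma(x)\}$.
\item[(H2)] If $\eta_q>0$ is small, $i'<i$ and $x\in X_{q,i}\cap X_{q,i'}$, then $\|x-\gamma_i\|<\|x-\gamma_{i'}\|$.
\item[(H3)] If $\eta_q>0$ is small, there are $\kappa_1,\dots,\kappa_m>0$ with $\kappa_{i+1}<2\kappa_i$ such that, for small $w>0$, the function
\[
F_{i,w}(y)=\|y-\gamma_i\|^r+w\sum_{x\in X_{q,i}}\|x-y\|^r
\]
has a unique minimizer $y_i(w)$. It satisfies $\|y_i(w)-\gamma_i\|^{r-1}\sim\kappa_iw$ as $w\to0$, and $\|x-y_i(w)\|>d_\Gamma(x)$ for all $x\in X_{q'}$ with $q'>q$.
\end{enumerate}

\begin{prop}\label{scheme}
Under {\rm(H0)--(H3)}, there are a value of $\eta$ and a measure $Q$ supported by at most $2m+\sum_q|X_q|$ points such that $D_{mT}>0$ for every greedy sequence of $Q$.
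\end{prop}

\begin{proof}
\textbf{Step 1: Targets and tasks.} Fix $\sigma\in(0,\ve L)$ such that, at $\eta=0$, the points $\gamma_i$ are more than $4\sigma$ apart and $\|x-\gamma_i\|>d_\Gamma(x)+2\sigma$ for $x\in X_q\setminus X_{q,i}$. All the $\eta_q$ will be small enough to preserve these inequalities. Put $W_i=2^{ri}$. Let $z_i=\gamma_i+t_i\mathbf e_h$, where $0<t_i<\sigma$ and $W_it_i^r$ is strictly decreasing in $i$. The measure will be
\[
Q=\sum_{i=1}^mH_i\delta_{z_i}+\sum_{i=1}^mW_i\delta_{\gamma_i}+\sum_{q=1}^Tw_q\sum_{x\in X_q}\delta_x .
\]
Together with its parameters, we choose compact \emph{targets} $B_{q,i}$, for $0\le q\le T$ and $1\le i\le m$, such that every $y\in B_{q,i}$ satisfies
\begin{enumerate}
\item[(T1)] $0<\|y-\gamma_i\|<\sigma$, and $\|y-\gamma_i\|<\|y'-\gamma_i\|$ for $y'\in B_{q',i}$, $q'<q$;
\item[(T2)] $W_i\|y-\gamma_i\|^r>W_{i+1}\|y'-\gamma_{i+1}\|^r$ for $y'\in B_{q,i+1}$, if $i<m$;
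\item[(T3)] $\|x-y\|>d_\Gamma(x)$ for $x\in X_{q'}$, $q'>q$.
\end{enumerate}
These are strict inequalities on compact sets, so they persist under small changes of $\eta$. By (H0), they hold for $q=0$ and small $\eta$ if $B_{0,i}$ is a small compact neighbourhood of $z_i$. Once the norm is fixed, we take $\tau_0\in(0,\sigma)$ with $B(z_i,\tau_0)\subset B_{0,i}$ for all $i$.

Consider the following ordered list of tasks. In round $0$, hit $B_{0,1},\dots,B_{0,m}$, by placing a point in each $B(z_i,\tau_0)$. In round $q=1,\dots,T$, first hit $B_{q,1},\dots,B_{q,m}$, by placing a point in each. Then \emph{serve} the groups $X_q^+$ and $X_q^-$, in either order, by placing a point in $B(\pm L_q\mathbf e_\ell,L_q/4)$.

A finite set $A$ is \emph{regular} at a given stage of the list if it has completed the preceding tasks and is contained in the union of the targets already hit and of the half-spaces $\{\pm\ell\ge L_q/2\}$ of the groups $X_q^\pm$ already served. We will show that a greedy step either leaves a regular set regular at the same stage, or completes the next task. Regular sets do not meet $\Gamma$, and there are more than $mT$ tasks, so this proves the proposition.

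Let $A$ be regular and let $y$ be the next greedy point. If $y$ captures a point $z_i$ whose target has been hit, then $y\in B(z_i,\tau_0)$. If $y$ captures an atom of a served group $X_q^\pm$, then $y$ is within $(\frac14+\ve)L_q$ of this atom, so it lies in $\{\pm\ell\ge L_q/2\}$. In both cases the stage is unchanged. Otherwise, if $A\neq\varnothing$, the point $y$ maximizes the part $\tilde g$ of $g_A$ that comes from all the other atoms, because $\tilde g(y)=g_A(y)\ge g_A\ge\tilde g$. It remains to choose the parameters so that $y$ then completes the next task.

\smallskip
\noindent\textbf{Step 2: Hitting the targets of round $q\ge1$.} Suppose that the targets of the earlier rounds, and the parameters $\eta_{q'},w_{q'}$ with $q'<q$, have been chosen. For the moment, set $\eta_{q'}=w_{q'}=0$ for $q'>q$, and write $\hat g$ for the resulting function $\tilde g$. In Steps 2 and 3, we use only that $A$ meets the targets already hit and is contained in the union described above.

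By (H1), (H2) and (T3), we can fix a small $\eta_q>0$ such that (H3) applies and each $x\in X_{q,i}$ is strictly closer to $\gamma_i$ than to $\gamma_1,\dots,\gamma_{i-1}$ and to the earlier targets. Such an $x$ is also closer to $\gamma_i$ than to the earlier half-spaces, which lie in $\{|\ell|\ge5L_q\}$. If instead $x\in X_q\setminus X_{q,i}$, then $d_A(x)<\|x-\gamma_i\|-\sigma$, since $A$ meets every $B_{0,i'}$.

Together with (T1) and (T2), this gives a $\tau>0$ with the following property. Provided $B_{q,i'}\subset B(\gamma_{i'},\tau)$ for all $i'$, every regular $A$ whose next task is to hit $B_{q,i}$ satisfies:
\begin{enumerate}
\item[$(\alpha)$] among the atoms of $\Gamma\cup X_q$, each $y\in B(\gamma_i,\tau)$ captures exactly $\{\gamma_i\}\cup X_{q,i}$;
\item[$(\beta)$] $W_id_A(\gamma_i)^r\ge\tau+W_{i'}d_A(\gamma_{i'})^r$ for all $i'\ne i$.
\end{enumerate}
Uniformly in $A$ and $y$,
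\[
\hat g(y)=\sum_{i'}W_{i'}\big(d_A(\gamma_{i'})^r-\|y-\gamma_{i'}\|^r\big)_++O(w_q),
\]
and the terms of the sum have disjoint supports. By $(\beta)$, for small $w_q$, every $y$ with $\hat g(y)\ge\sup\hat g-w_q$ lies in $B(\gamma_i,\tau)$. By $(\alpha)$, on this ball $\hat g$ equals a constant minus $W_iF_{i,w_q/W_i}$. The minimizer $y_i=y_i(w_q/W_i)$ satisfies
\[
W_i\|y_i-\gamma_i\|^r\sim\big(\kappa_i2^{-i}w_q\big)^{r/(r-1)}\qquad\text{as }w_q\to0 .
\]
The right side is strictly decreasing in $i$, and it is $o(w_q)$. So, for small $w_q$, a small compact neighbourhood $B_{q,i}\subset B(\gamma_i,\tau)$ of $y_i$ satisfies (T1)--(T3). We take it so small that $\|y-\gamma_i\|\le2\|y_i-\gamma_i\|$ on it. By uniqueness of the minimizer, there is $\theta_q>0$, independent of $A$, such that $\hat g(y)\ge\sup\hat g-\theta_q$ implies $y\in B_{q,i}$.

\smallskip
\noindent\textbf{Step 3: Serving the groups of round $q$.} Let the next task be to serve a group. By (H0), each atom $x$ of an unserved group $X_q^\pm$ satisfies $|d_A(x)-L_q|\le3\ve L_q$. The atoms of $\Gamma$ now contribute $o(w_q)$ to $\hat g$. Hence, uniformly in $A$ and $y$,
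\[
\Big|\frac{\hat g(y)}{w_q|X_q^+|L_q^r}-\sum_{X_q^\pm\text{ unserved}}\big(1-\|y/L_q\mp\mathbf e_\ell\|^r\big)_+\Big|\le C(r)\,\ve+o(1)\qquad\text{as }w_q\to0 .
\]
The terms of the sum are never simultaneously positive. So if $\ve=\ve(r)$, $w_q$ and $\theta_q$ are small, $\hat g(y)\ge\sup\hat g-\theta_q$ implies that $y\in B(\pm L_q\mathbf e_\ell,L_q/5)$ for an unserved group $X_q^\pm$.

We now fix $w_q$, the targets $B_{q,i}$ and $\theta_q$. We require all later parameters $\eta_{q'},w_{q'}$ to be so small that (T1)--(T3) persist, that the norm changes by a factor less than $5/4$, and that $|\tilde g-\hat g|\le\theta_q/2$ for all $y$ and all regular $A$ in round $q$. This is possible because $d_A$ is uniformly bounded on the atoms. Every maximizer of $\tilde g$ in round $q$ then completes the next task.

\smallskip
\noindent\textbf{Step 4: Round $0$.} The norm is now fixed, and only the weights $H_i$ remain to be chosen. Suppose that the next task is to hit $B_{0,i}$, and that $y$ captures none of $z_1,\dots,z_{i-1}$. Comparing $y$ with the candidate $z_i$ gives
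\[
H_i\min\big(d_A(z_i),\|y-z_i\|\big)^r\le(\operatorname{diam}\operatorname{supp}Q)^r\;Q\big(\R^d\setminus\{z_1,\dots,z_i\}\big).
\]
Here $d_A(z_i)>\tau_0$, with $d_\varnothing=+\infty$. Choosing $H_m,H_{m-1},\dots,H_1$ successively large enough forces $y\in B(z_i,\tau_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

An example in $\R^d$ is also an example in $\R^{d+1}$ with the norm $(\|x\|^2+t^2)^{1/2}$. Indeed, while the error is positive, a greedy point must have $t=0$. It is therefore enough to treat the smallest dimensions.

\begin{proof}[Proof of $(a)$]
Let $d=3$, $T=m$ and $\gamma_i=(i,0,0)$. Put $\eta_0=1$, $\eta^*=1/T$ and $u_q=\frac\ve3\big(1-\frac q{T+1}\big)$ for $0\le q\le T$. Define
\[
\|(v,\ell,h)\|^2=\nu(v,\ell)^2+h^2,\qquad\nu(v,\ell)=|\ell|+\sum_{q=0}^T\eta_q\big(|v|-u_q|\ell|\big)_+ .
\]
Since $\nu=(1-\sum\eta_qu_q)|\ell|+\sum\eta_q\max(|v|,u_q|\ell|)$, the function $\nu$ is a norm, and it is strictly increasing in $|\ell|$. Let $v_q=\frac12(u_{q-1}+u_q)L_q$, $X_q^\pm=\{(v_q,\pm L_q,\eta_q)\}$ and $X_{q,i}=X_q$. For $L$ large, (H0) holds, and $u_qL_q<v_q-v<u_{q-1}L_q$ for all $v\in[0,m+1]$. For such $v$,
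\begin{equation}\label{affine}
\nu(v_q-v,L_q)=L_q+\sum_{q'\ge q}\eta_{q'}(v_q-v-u_{q'}L_q).
\end{equation}
This gives (H1) and (H2).

For (H3), the sum over $X_q$ in $F_{i,w}$ is convex and even in $\ell$, while the first term is strictly increasing in $|\ell|$. So minimizers lie in the plane $\{\ell=0\}$. On this plane, the norm is Euclidean in the coordinates $(bv,h)$, where $b=\sum_{q'=0}^T\eta_{q'}$. Thus $F_{i,w}$ is strictly convex there. Its minimizer is unique and tends to $\gamma_i$ as $w\to0$.

By \eqref{affine}, the sum over $X_q$ is smooth near $\gamma_i$ in this plane. In the coordinates $(bv,h)$, its gradient at $\gamma_i$ is $-r\xi_i$, where
\[
\xi_i=2\eta_q(\nu_i^2+\eta_q^2)^{r/2-1}(\nu_i/b,\,1),\qquad\nu_i=\nu(v_q-i,L_q).
\]
The first order condition gives $\|y_i(w)-\gamma_i\|^{r-1}\sim\kappa_iw$, with $\kappa_i$ the Euclidean length of $\xi_i$. It also shows that the last coordinate $h$ of $y_i(w)$ is positive for small $w$. As $\eta_q\to0$, all the $\nu_i$ tend to $L_q$, so $\kappa_{i+1}/\kappa_i\to1$. Finally, for $x\in X_{q'}$ with $q'>q$, formula \eqref{affine} gives
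\[
\|x-y_i(w)\|^2=L_{q'}^2+h^2>d_\Gamma(x)^2 .
\]
Proposition~\ref{scheme} yields a measure with at most $2m+2T=4m$ atoms and $D_{m^2}>0$.
\end{proof}

\begin{proof}[Proof of $(b)$]
We use circles in orthogonal planes, as in Lenz's construction for repeated distances (see \cite{Erd}). Let $d=2p+2$, and view $v\in\R^{2p}$ as $p$ blocks in $\R^2$. Take distinct unit vectors $u_1,\dots,u_K\in\R^2$, and put
\[
\gamma_I=(u_{I_1},\dots,u_{I_p},0,0),\qquad I\in\{1,\dots,K\}^p .
\]
Choose a unit vector $f=(f_1,\dots,f_p,0,0)$ for which the numbers $\langle f,\gamma_I\rangle$ are distinct, and order the $m=K^p$ points $\gamma_I$ by increasing $\langle f,\gamma_I\rangle$. Let $T=K^{p-1}$ and $\eta^*=1/2$.

For $1\le b\le p$ and $1\le k\le K$, let $x_{b,k}^\pm\in X_q^\pm$ be the point whose $b$-th block is $\eta_qf_b+p(u_k-\eta_qf_b)$, whose other blocks are the $\eta_qf_{b'}$, and whose last two coordinates are
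\[
\ell=\pm\big(L_q^2-p(p-2)|u_k-\eta_qf_b|^2\big)^{1/2},\qquad h=\eta_q .
\]
Let $X_{q,I}=\{x_{b,I_b}^\pm:1\le b\le p\}$. Condition (H0) holds for $L$ large. At $\eta_q=0$, the distance from $x_{b,k}^\pm$ to $\gamma_I$ is minimal exactly when $I_b=k$, which is (H1).

The vector $x_{b,I_b}^\pm-\gamma_I$ has $b$-th block $(p-1)(u_{I_b}-\eta_qf_b)$, and its other blocks are $-(u_{I_{b'}}-\eta_qf_{b'})$. Therefore
\[
\|x-\gamma_I\|^2=L_q^2+p+2\eta_q^2-2\eta_q\langle f,\gamma_I\rangle\quad\text{for }x\in X_{q,I},\qquad\sum_{x\in X_{q,I}}(x-\gamma_I)=2p\,\eta_q\mathbf e_h .
\]
The first identity gives (H2). It also shows that all points of $X_{q,I}$ are at the same distance $R_I(t)$ from $\gamma_I+t\mathbf e_h$. By the second identity, for $t\ge0$,
\[
\nabla F_{I,w}(\gamma_I+t\mathbf e_h)=r\big[t^{r-1}-2pw(\eta_q-t)R_I(t)^{r-2}\big]\mathbf e_h .
\]
This vanishes for some $t\in(0,\eta_q)$, which gives the unique minimizer of the strictly convex function $F_{I,w}$. We obtain $\kappa_I=2p\,\eta_qR_I(0)^{r-2}$, and the ratios of these numbers tend to $1$ as $\eta_q\to0$. For $x\in X_{q'}$ with $q'>q$,
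\[
\|x-y_I(w)\|^2=\|x-\gamma_I\|^2+t^2>d_\Gamma(x)^2 .
\]
So (H3) holds. Proposition~\ref{scheme} yields a measure with at most $2K^p+2pKT=(2p+2)K^p$ atoms, and $mT=K^{2p-1}$.
\end{proof}

\begin{proof}[Proof of $(c)$]
Let $Q$ be a measure given by $(b)$, let $N=K^{2p-1}$, and write $G_Q$ for its distortion. Call a finite sequence \emph{$\theta$-greedy} if each term minimizes $G_Q$, given the preceding terms, up to an additive error $\theta$. There is $\theta>0$ such that every $\theta$-greedy sequence of length at most $N$ has $G_Q>\theta$. Otherwise, let $\theta\to0$ and extract a subsequence along which the length is constant and each term converges or tends to infinity. The first term stays bounded. Terms tending to infinity eventually capture nothing, and can be replaced by the first term. The limit is then an exactly greedy sequence with zero error, which contradicts $(b)$.

We build $P$, up to normalization, as $\sum_{k\ge1}Q_k$, with $Q_1=\delta_0$ and $\sum_{k\ge2}\int(1+\|x\|)^rdQ_k\le1$. This ensures that $\|a_1\|^r\le G(\{0\})\le1$.

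Suppose that $Q_1,\dots,Q_{k-1}$ have been chosen, with supports in $B(0,R)$ for some $R\ge1$. Choose $K$ such that $n=(2p+2)K^p$ exceeds their total number of atoms, and take $Q,N,\theta$ as above. Translate $Q$ by a large vector $z$. Then let $Q_k=\lambda Q$, with $\lambda>0$ small enough to meet the earlier requirements with room to spare. On the later measures we impose
\begin{equation}\label{tail}
\sum_{k'>k}\int(1+\|x\|)^rdQ_{k'}\le\lambda\theta k^{-r}.
\end{equation}

Call a greedy point of $P$ \emph{early} if it is $a_1$ or if it captures an atom of $Q_1+\dots+Q_{k-1}$, and \emph{late} otherwise. Early points lie in $B(0,3R)$. By \eqref{tail}, the measures $Q_{k'}$ with $k'>k$ contribute at most $\lambda\theta$ to any gain. So each late point minimizes $G_Q$ up to $\theta$, given all preceding points.

In particular, once the first late point is placed, every atom of $Q$ is within a distance of the grid that is bounded independently of $z$. If $\|z\|$ is large, every atom of $Q$ is therefore closer to this late point than to $B(0,3R)$, and early points no longer affect $G_Q$. The late points thus form a $\theta$-greedy sequence for $Q$. It follows that $D_N\ge\lambda\theta$. For $\|z\|$ large, this also holds if none of the first $N$ points is late.

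On the other hand, the atoms of $Q_1+\dots+Q_k$ form a grid which contains $0$ and has at most $2n$ points. By \eqref{tail}, $V_{2n}\le\lambda\theta k^{-r}$. Hence $e_r(a^{(N)},P)\ge k\,e_{r,2n}(P)$. Since $N=\big(2n/(4p+4)\big)^{2-1/p}$ and $k$ is arbitrary, the result follows with $c=(4p+4)^{-2}$.
\end{proof}

\section{Further remarks}\label{s:further}

Theorems~\ref{main} and~\ref{lower}$(a)$ prove \eqref{summary}. For the Euclidean norm alone, they and Theorem~\ref{lower}$(b)$ show that $O(n)$ greedy points suffice in every dimension if and only if $r\le1$. They also show that, for $r>1$, the exponent $2$ in Theorem~\ref{main}$(b)$ cannot be replaced by a smaller exponent independent of $d$.

Three questions are not settled here. For $d=2$ and $r>1$, we only know that $n\le\mathcal N_{2,r}(n)\le8n^2+Cn$. For the Euclidean norm, $r>1$ and a fixed $d\ge2$, the exact order is open; the norm in Theorem~\ref{lower}$(a)$ is not Euclidean and depends on $m$. Finally, we do not claim that the factor $(1+r/d)^{1/r+1/d}$ in Corollary~\ref{pierce}$(b)$ is the best possible.

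\end{document}
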